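# Finite-time synchronization of non-autonomous chaotic systems with unknown parameters by controllers of nearly least order

Claude

*Autonomous unpublished manuscript*

***Abstract—Two non-autonomous systems with $m$ unknown parameters are synchronized exactly in finite time by nonsingular adaptive controllers, without parameter bounds, Lipschitz conditions or excitation. About $m^2/4$ controller states are shown to suffice. Conversely, every model-independent controller with generically smooth dependence on the data needs about $m^2/4$ states, even under persistent excitation and with no limit on the settling time. The Duffing equation is treated as an example.***

## I. INTRODUCTION

Since the work of Pecora and Carroll [1], many controllers have been proposed to synchronize chaotic systems, and finite-time stability theory [2, 3] is often used to make the error vanish exactly. Cai and Lin [4] considered the drive system $\dot x=f(t,x)+F(t,x)\theta$, with $x\in R^n$ and unknown $\theta\in R^m$. Assuming a Lipschitz condition and known parameter bounds, they proposed a finite-time scheme with $m+1$ adaptive states. Their control contains the unbounded term $e/\|e\|^2$, where $e$ is the synchronization error. Their Lyapunov estimate would also force exact identification of $\theta$, which is impossible if a column of $F$ is zero. Hence that estimate cannot be continued through the singularities of the control.

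Nonsingular finite-time estimators and controllers are available under interval excitation [5–7], most recently in [8–10]. They are built on an $m\times m$ information, regressor or transition matrix. With deficient excitation, exponential results are given in [11], and the event-triggered batch identifier of [12] makes the estimates constant after a finite time. On the other hand, $m$ states suffice for exponential convergence under persistent excitation [13]. This raises the question of how many states finite-time convergence really requires.

Related memory bounds are known in learning theory. Those of Raz [14] and of [15–17] count bits, so they do not restrict real-valued states. Alvarez [18] counts real states, but for a learner that must reproduce the ridge estimate after every sample. A synchronizing controller has much more freedom, because it may discard data and wait arbitrarily long for new data. So far as we know, no quadratic bound on its order has been proved.

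This paper shows that the least order is $m^2/4+O(m+n)$ within the class of regular universal controllers defined in Section III. The results are as follows.

| Result | Excitation | Controller | Number of states |
|---|---|---|---|
| Theorem 1 | none | continuous, time-invariant | $m(m+3)/2+n(m+1)+1$ |
| Theorem 2 | none | periodic resets | $\lfloor m^2/4\rfloor+2m+n+2$ |
| Theorem 3 | persistent | continuous | $\lfloor (m+1)^2/4\rfloor+2m+n$ |
| Theorem 4 | even if persistent | any regular universal one | at least $\lfloor (m+1)^2/4\rfloor-n$ |

The main contribution is Theorem 4, together with the controllers that match it. The constructions use the least-squares identity of [5], a projection update in the spirit of [12], and the implicit LU elimination of the ABS methods [19], whose $m^2/4$ storage is classical. Counting information by ranks of differentials goes back to Abelson [20].

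## II. FINITE-TIME SYNCHRONIZATION SCHEMES

Consider the drive and response systems

$$\dot x=f(t,x)+F(t,x)\theta,\tag{1}$$

$$\dot y=f(t,y)+F(t,y)\hat\theta+u,\tag{2}$$

where $x,y\in R^n$ are measured and $\dot x$ is not. Put

$$e=x-y,\quad \tilde\theta=\theta-\hat\theta,\quad \varphi(t)=f(t,x(t)),\quad \Omega(t)=F(t,x(t)).$$

The systems synchronize in finite time if $e(t)=0$ for all sufficiently large $t$. Euclidean and induced norms are used, and $E_1,\dots,E_m$ is the standard basis of $R^m$. The first hypothesis below is assumed throughout, and the second only where stated.

**H1.** The functions $f$ and $F$ are continuous, and the drive trajectory exists on $[0,\infty)$.

**H2.** There are known positive constants $\bar F,\mu$ and a known positive integer $\tau$ such that $\|\Omega(t)\|\le\bar F$ and, for each $v\in R^m$, every interval of length $\tau$ contains $t_1<t_2$ with

$$\Big\|\int_{t_1}^{t_2}\Omega(t)v\,dt\Big\|\ge\mu\|v\|.$$

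H2 is persistent excitation in the form of [13].

Let $\mathcal N=\{v:\Omega(t)v=0\text{ for all }t\ge0\}$. Let $\Pi$ be the orthogonal projector onto $\mathcal N^\perp$, and let $r$ be its rank. Only $\Pi\theta$ affects the drive trajectory.

Fix $T_0>0$ and define the continuous function

$$\sigma(z)=\frac{\pi}{T_0}\big(\|z\|^{-1/2}+\|z\|^{1/2}\big)z,\qquad\sigma(0)=0.$$

All three schemes use the control

$$u=f(t,x)-f(t,y)+(F(t,x)-F(t,y))\hat\theta+\sigma(e),\tag{3}$$

which gives the error dynamics

$$\dot e=\Omega\tilde\theta-\sigma(e).\tag{4}$$

Since $\sigma$ is the gradient of a convex function with minimum at zero, (4) has a unique forward solution that does not escape in finite time. The following fixed-time estimate is standard; see [3].

**Lemma 1** Every solution of $\dot z=-\sigma(z)$ reaches zero within time $T_0$ and stays there. Hence, if $\Omega\tilde\theta=0$ on $[t_1,t_2)$, then $e=u=0$ on $[t_1+T_0,t_2)$.

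**Proof:** While $z\ne0$, the quantity $\arctan\|z\|^{1/2}\in(0,\pi/2)$ decreases at the rate $\pi/(2T_0)$. The norm never increases. ∎

### A. A continuous scheme without excitation

Let $\psi(\lambda)=1/\max(1,\lambda)$. Choose $\chi\in C^\infty(R)$ with $\chi(\lambda)=\lambda$ for $\lambda\le1$, $0\le\chi\le2$ on $[1,2]$, and $\chi=0$ on $[2,\infty)$. Both functions act on symmetric matrices through their eigenvalues. With $M=I-P$, consider

$$\begin{aligned}
\dot\Phi&=-\Phi+\Omega, &\Phi(0)&=0,\\
\dot z&=-z+x+\varphi, &z(0)&=x(0),\\
\dot P&=-P\Phi^T\Phi P, &P(0)&=I,\\
\dot\vartheta&=P\Phi^T(x-z-\Phi\vartheta), &\vartheta(0)&=0,\\
\dot\gamma&=\operatorname{tr}\chi(\gamma M), &\gamma(0)&=1,\\
\hat\theta&=\gamma\,\psi(\gamma M)\vartheta .
\end{aligned}\tag{5}$$

**Theorem 1** Under H1, the scheme (3), (5) gives $e=u=0$ and $\hat\theta=\Pi\theta$ after a finite time. The gain $\gamma$ and the control $u$ are bounded, and $\|\hat\theta\|\le\|\theta\|$. All controller states are bounded if $x,\varphi,\Omega$ are bounded.

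**Proof:** Both $x-z$ and $\Phi\theta$ solve $\dot Y=-Y+\Omega\theta$ with $Y(0)=0$, so they are equal. Also

$$P(t)=\Big(I+\int_0^t\Phi^T\Phi\,ds\Big)^{-1}.$$

Both $\theta-\vartheta$ and $P\theta$ solve $\dot v=-P\Phi^T\Phi v$ with $v(0)=\theta$. Therefore $\vartheta=M\theta$ and

$$\hat\theta=\min(1,\gamma M)\,\theta.\tag{6}$$

The matrix $M$ is nondecreasing, with $0\preceq M\prec I$. Its kernel at time $t>0$ consists of the $v$ with $\Phi v=0$ on $[0,t]$, equivalently $\Omega v=0$ on $[0,t]$. These subspaces decrease to $\mathcal N$, so they equal $\mathcal N$ from some finite time $t_*$ on. If $r=0$, then $M=0$, $\gamma=1$ and $\hat\theta=0=\Pi\theta$.

Suppose $r>0$. For $t\ge t_*$, the least positive eigenvalue $\lambda(t)$ of $M(t)$ is nondecreasing. Put $\lambda_*=\lambda(t_*)$. We always have $0\le\dot\gamma\le2m$. While $\gamma\lambda<1$, we also have $\dot\gamma\ge\gamma\lambda_*$. Hence $\gamma\lambda\ge1$ for

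$$t\ge t_*+\lambda_*^{-1}\ln(1/\lambda_*),$$

and (6) then gives $\hat\theta=\Pi\theta$. After $t_*$, the gain stops increasing if it reaches $2/\lambda_*$, so it is bounded.

Since $\Omega(\theta-\Pi\theta)=0$, Lemma 1 gives synchronization. The control is continuous and eventually zero, hence bounded. The remaining bounds follow from (6) and the two stable filters. ∎

### B. A low-order scheme without excitation

Fix a period $h>0$. The controller stores $\hat\theta$, a subspace $L\subset R^m$, and variables $z\in R^n$, $c\in R^m$, $\beta\in R$. Initially $z=x(0)$, $L=\{0\}$, and the other variables are zero. Between multiples of $h$, keep $\hat\theta$ and $L$ constant and integrate

$$\dot z=\varphi+\Omega\hat\theta+w,\qquad \dot c=\Omega^Tw,\qquad\dot\beta=\|w\|^2,\qquad w=x-z.\tag{7}$$

At the end of each period compute $\bar\beta=\beta+\|w\|^2/2$. If $\bar\beta>0$, let $c_\perp$ be the component of $c$ orthogonal to $L$ and set

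$$\hat\theta^+=\hat\theta+\bar\beta\,\frac{c_\perp}{\|c_\perp\|^2},\qquad L^+=L+\operatorname{span}(c).\tag{8}$$

In either case reset $z=x$, $c=0$, $\beta=0$.

**Theorem 2** Under H1, the scheme (3), (7), (8) is well defined and can be realized with $\lfloor m^2/4\rfloor+2m+n+2$ states. It gives $e=u=0$ outside $[0,T_0]$ and at most $r$ further intervals, each of length $h+T_0$. If $f$ and $F$ are real analytic, then $e=u=0$ and $\hat\theta=\Pi\theta$ for all $t\ge rh+T_0$.

**Proof:** In each period $\dot w=-w+\Omega\tilde\theta$, and $w$ starts from zero. At the end of the period,

$$c^T\tilde\theta=\int w^T(\dot w+w)\,dt=\bar\beta.$$

Thus $\bar\beta=0$ exactly when $\Omega\tilde\theta$ vanishes throughout the period.

We claim that $L\subset\mathcal N^\perp$ and that $\hat\theta$ is the orthogonal projection of $\theta$ onto $L$. This holds initially. Suppose it holds before an update. Then $\tilde\theta\perp L$, so $c_\perp^T\tilde\theta=\bar\beta>0$ and $c_\perp\ne0$. Formula (8) adds to $\hat\theta$ the projection of $\tilde\theta$ onto $c_\perp$. Since $c\in\mathcal N^\perp$ by (7), the claim is preserved.

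Each update raises $\dim L$ by one. So at most $r$ periods have $\bar\beta>0$, and Lemma 1 gives the asserted intervals.

In the analytic case $\Omega(t)$ is analytic. The first period with $\bar\beta=0$ then gives $\tilde\theta\in\mathcal N$, so $\hat\theta=\Pi\theta$ and no update follows. This period starts no later than $rh$.

Finally, store $L$ in reduced row echelon form. If $\dim L=j$, this takes at most $j(m-j)\le\lfloor m^2/4\rfloor$ entries and one integer coding the pivot positions. The variables $\hat\theta,c,z,\beta$ take $2m+n+1$ states. ∎

### C. A continuous low-order scheme

Assume H2 and put

$$\eta=\frac{\mu}{\tau+2},\qquad\varepsilon=\frac{\eta^3}{16\bar F}.$$

Start with $b_l=E_l$ for $l=1,\dots,m$, and with $\hat\theta,c\in R^m$, $w\in R^n$, $\beta\in R$ equal to zero. The scheme runs through stages $j=1,\dots,m$, each with three phases. Variables not mentioned in a phase stay constant, and all stay constant after stage $m$.

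*(I) Measurement, of length $\tau+2$.* Take a $C^1$ gain $0\le\rho\le1$ that vanishes near both ends and equals one on an interval of length $\tau$. Integrate

$$\begin{aligned}
\dot w&=\rho(\Omega b_j-w),\qquad \dot c_l=\rho w^T\Omega b_l\quad(l\ge j),\\
\dot\beta&=-(\dot\rho w+\rho\dot w)^Tx-\rho w^T(\varphi+\Omega\hat\theta),
\end{aligned}\tag{9}$$

where $\dot w$ in the last equation stands for its right-hand side.

*(II) Elimination, of length 1.* Take a continuous gain $\rho_1\ge0$ with integral one that vanishes at both ends. Integrate

$$\dot b_l=-\frac{\rho_1c_l\,b_j}{\max(c_j,\varepsilon)}\quad(l>j),\qquad \dot{\hat\theta}=\frac{\rho_1\beta\,b_j}{\max(c_j,\varepsilon)}.\tag{10}$$

*(III) Clearing, of length 1.* With a gain $\rho_1$ of the same kind, apply $\dot z=-T_0\rho_1\sigma(z)$ to each entry $z$ of $w$, $c$, $\beta$ and to the first $j-1$ entries of $b_j$. By Lemma 1, all of these end at zero.

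**Theorem 3** Under H1 and H2, this scheme with the control (3) gives $\hat\theta=\theta$ and $e=u=0$ for all $t\ge m(\tau+4)+T_0$. It can be realized by a continuous differential equation with $\lfloor(m+1)^2/4\rfloor+2m+n$ states.

**Proof:** We show by induction that, at the start of stage $j$,

$$b_l-E_l\in\operatorname{span}(E_1,\dots,E_{j-1})\quad(l\ge j),\qquad\tilde\theta\in\operatorname{span}(b_j,\dots,b_m).\tag{11}$$

This is clear for $j=1$. Define $\ell(v)=\int\rho w^T\Omega v\,dt$, with the integral taken over phase (I). That phase produces $c_l=\ell(b_l)$. Integration by parts in (9) gives $\beta=\ell(\tilde\theta)$. Moreover,

$$c_j=\int w^T(\dot w+\rho w)\,dt\ge\int\rho\|w\|^2dt.$$

From (9), $\|w\|\le\bar F\|b_j\|$ and $\|\dot w\|\le2\bar F\|b_j\|$. On the interval where $\rho=1$, H2 provides $t_1<t_2$ with

$$\mu\|b_j\|\le\Big\|w(t_2)-w(t_1)+\int_{t_1}^{t_2}w\,dt\Big\|.$$

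Thus $\|w\|\ge\eta\|b_j\|$ at some point of that interval. Consequently $\|w\|\ge\eta\|b_j\|/2$ on a subinterval of length $\eta/(4\bar F)$. This length is at most $\tau/2$, because $\mu\le\bar F\tau$. Since $\|b_j\|\ge1$, we obtain $c_j\ge\varepsilon$.

Write $\tilde\theta=\sum_{l\ge j}\alpha_lb_l$, so that $\beta=\sum_{l\ge j}\alpha_lc_l$. Phase (II) replaces $b_l$ by $b_l-(c_l/c_j)b_j$ and replaces $\tilde\theta$ by

$$\tilde\theta-\frac{\beta}{c_j}b_j=\sum_{l>j}\alpha_l\Big(b_l-\frac{c_l}{c_j}b_j\Big).$$

This proves (11) for $j+1$. After stage $m$ we have $\tilde\theta=0$, and Lemma 1 applies.

It remains to count the states. Only the entries $(b_l)_i$ with $i<l$ vary. Such an entry is zero before stage $i$ and after stage $l$. Hence stage $j$ needs $j(m+1-j)-1$ of them, which is at most $\lfloor(m+1)^2/4\rfloor-1$.

At the start of each stage, assign every newly needed entry to a free state, which holds zero. This assignment is fixed in advance. The vector field is continuous because the gains vanish at the ends of the phases. The variables $\hat\theta,c,w,\beta$ add $2m+n+1$ states. ∎

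## III. THE LEAST ORDER OF THE CONTROLLER

A *universal controller of order $N$* has a state $\xi\in R^N$ and gives the closed loop

$$\dot y=\kappa(t,x,y,\xi,\mathcal D),\qquad\dot\xi=g(t,x,y,\xi,\mathcal D).\tag{12}$$

Here $\mathcal D$ lists the current values of $f$ and $F$ at $(t,x)$ and $(t,y)$. The map $\kappa$ is continuous and $g$ is locally bounded. The state $\xi$ may also be reset, as a function of the same arguments, at prescribed instants with no finite accumulation point. Solutions are taken right-continuous.

The initial state $\xi(0)$ may depend on $x(0)$ and $y(0)$. Apart from $\mathcal D$, the controller has no access to $f$, $F$ or $\theta$. Put $\zeta=\xi$ if neither $g$ nor the resets use $y$, and $\zeta=(y,\xi)$ otherwise.

The lower bound is proved on a family of test systems. Call $p\in C^\infty([0,1],[-1,1])$ a *profile* if it vanishes near both ends and satisfies

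$$\int_0^1p=0,\qquad\int_0^{1/2}p\ge\frac14.$$

For every $\delta\in(0,1/2)$ there is a profile with $p(\delta)=1$. Let $U_k$ be the open ball of radius $1/(2\sqrt m)$ around $E_i$, where $i\equiv k\pmod m$.

Given profiles $p_k$ and vectors $a_k\in U_k$, the *test system* has $f=0$ and $x(0)=0$. On $[k-1,k]$, the first row of $F$ is $p_k(t-k+1)a_k^T$, and the other rows are zero. Thus $F$ is smooth, $x$ is bounded, and both vanish at the integers.

Every interval of length $m+1$ contains $m$ consecutive intervals $[k-1,k]$. For each $v$, one of these has $|a_k^Tv|\ge\|v\|/(2\sqrt m)$. Therefore all test systems satisfy H1 and H2 with

$$\bar F=2,\qquad\tau=m+1,\qquad\mu=\frac1{8\sqrt m}.\tag{13}$$

Fix $y(0)$. The controller is called *regular* if two conditions hold for every choice of profiles:

- On each test system, $\zeta$ exists for all $t\ge0$ and is unique on every interval $[0,t]$.
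- Each map $S_k:(\theta,a_1,\dots,a_k)\mapsto\zeta(k)$ is of class $C^2$ on a dense open subset of its domain.

The second condition holds if the equations and resets for $\zeta$ are $C^2$. It also holds if the $S_k$ are semialgebraic, since semialgebraic maps are smooth on a dense open set [21]. Thus sampled laws built from signs, divisions and rational powers are allowed.

All three schemes of Section II are regular, with $\zeta=\xi$. The differential equations in (5) are smooth. On a test system, (7) and (9) produce polynomials in the data and the stored variables. The maps (8) and (10) are semialgebraic, and clearing ends at zero. So the other two schemes have semialgebraic $S_k$.

On $[k-1,k]$, the signals $x$ and $F$ are determined by $p_k$, $a_k$ and $a_k^T\theta$. For fixed profiles, uniqueness therefore gives maps $\Psi_k$ such that

$$S_k=\Psi_k(S_{k-1},a_k,a_k^T\theta),\qquad S_0\text{ constant}.\tag{14}$$

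In the next lemma, a *box* is a product of nonempty open balls of $R^m$, one for each of $\theta,a_1,\dots,a_T$.

**Lemma 2** Let $S_0,\dots,S_T$ be $C^2$ maps from a box to $R^N$ that satisfy (14) with arbitrary maps $\Psi_k$. If $\theta$ is a function of $S_T$ on the box, then $N\ge\lfloor(m+1)^2/4\rfloor$, whatever the value of $T$.

**Proof:** We prove $N\ge j(m+1-j)$ for each $1\le j\le m$. The maximum over $j$ is the stated bound.

*Step 1: the equations retained by the state.* The hypotheses persist on smaller boxes. Rank is lower semicontinuous, so we may shrink the box until all the differentials $dS_k$ and $d(S_k,\theta)$ have constant rank. Define

$$K_k=d\theta(\ker dS_k)\subset R^m,\qquad L_k=K_k^\perp,\qquad n_k=\dim L_k.$$

Then

$$\operatorname{rank}d(S_k,\theta)=\operatorname{rank}dS_k+m-n_k.\tag{15}$$

So $n_k$ is constant, and $L_k$ is a $C^1$ function of $(\theta,a_1,\dots,a_k)$. Clearly $n_0=0$. The level sets of $S_T$ are manifolds tangent to $\ker dS_T$, and $\theta$ is constant on them. Hence $n_T=m$.

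*Step 2: at most one equation is gained per step.* After further shrinking, we claim that

$$L_k\subset L_{k-1}+\operatorname{span}(a_k).\tag{16}$$

This is trivial if $n_{k-1}=m$. Otherwise, since $L_{k-1}$ does not depend on $a_k$, we can shrink the box so that $a_k\notin L_{k-1}$.

The map $(S_{k-1},a_k,a_k^T\theta)$ then has the constant rank $\operatorname{rank}dS_{k-1}+m+1$. By (14), $S_k$ is constant on its level sets, so $dS_k$ vanishes on the kernel of its differential. The image of this kernel under $d\theta$ is $K_{k-1}\cap a_k^\perp$. Hence $K_{k-1}\cap a_k^\perp\subset K_k$, which is (16).

Let $k_*$ be the first index with $n_k\ge j$. By (16), $n_{k_*}=j$.

*Step 3: the retained equations vary freely.* Fix $\theta$. In this step, differentials are taken with respect to the other variables. Let $\Lambda_k$ be an $m\times n_k$ matrix of class $C^1$ whose columns form a local basis of $L_k$. For a $j$-dimensional subspace $W$, let $Q_W$ be an $(m-j)\times m$ matrix with kernel $W$.

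Call $W\supset L_k$ *free* at $(a_1,\dots,a_k)$ if the linear map $Q_W\,d\Lambda_k$ is onto the space of $(m-j)\times n_k$ matrices. This does not depend on the choice of $\Lambda_k$ or $Q_W$. We choose $a_1,a_2,\dots$ successively in the box so that a free subspace exists for every $k\le k_*$. For $k=0$, every $W$ is free.

Suppose a free subspace exists at $(a_1,\dots,a_{k-1})$, where $k\le k_*$. For an $m\times(j-n_{k-1})$ matrix $Z$, put

$$C=[\,\Lambda_{k-1}\ \ Z\,].$$

Note that $Z$ has at least one column. If $C$ has rank $j$, its range is free exactly when

$$(\delta a,A)\mapsto d\Lambda_{k-1}(\delta a)+CA$$

is onto the $m\times n_{k-1}$ matrices. Here $A$ ranges over the $j\times n_{k-1}$ matrices.

Both the rank condition and this surjectivity express the nonvanishing of minors that are polynomial in $Z$. They hold for some $Z$ by the induction hypothesis, so they hold for a dense set of $Z$. Choose such a $Z$ whose first column lies in the ball prescribed for $a_k$. Take this column as $a_k$, and let $W$ be the range of $C$.

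Now vary $a_1,\dots,a_{k-1}$ and all columns of $Z$, including $a_k$. The differential $Q_W\,dC$ is onto the $(m-j)\times j$ matrices. Its first $n_{k-1}$ columns are arbitrary by freeness, and the others are arbitrary by varying $Z$.

By (16), we have $\Lambda_k=CR$ near the chosen point. The matrix $R=(C^TC)^{-1}C^T\Lambda_k$ is $C^1$ and has full column rank. Since $Q_WC=0$ at that point,

$$Q_W\,d\Lambda_k=(Q_W\,dC)\,R.$$

This map is onto, and $\Lambda_k$ depends only on $a_1,\dots,a_k$. So $W$ is free at step $k$.

At $k=k_*$, the only $j$-dimensional subspace containing $L_k$ is $L_k$ itself. Thus, at the chosen point, the map $(a_1,\dots,a_k)\mapsto L_k$ into the Grassmann manifold has the full rank $j(m-j)$.

*Step 4: counting dimensions.* Keep $k=k_*$ and let $\theta$ vary again. By the constant rank theorem, $(S_k,\theta)$ maps a small neighborhood of the chosen point onto a submanifold $\mathcal M$ of $R^N\times R^m$. The space $K_k$ consists of the $v$ for which $(0,v)$ is tangent to $\mathcal M$ at $(S_k,\theta)$.

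Hence $L_k$ is locally constant on the level sets of $(S_k,\theta)$, so $dL_k$ vanishes on $\ker d(S_k,\theta)$. Therefore

$$\operatorname{rank}d(S_k,\theta)\ge\operatorname{rank}d(L_k,\theta)=m+j(m-j).$$

With (15) this gives $N\ge\operatorname{rank}dS_k\ge j(m+1-j)$. ∎

**Remark 1.** Lemma 2 is exact. For $a_k$ near $E_k$, Gauss–Jordan elimination stores $j(m+1-j)$ numbers after $j$ equations and finds $\theta$ after $m$ equations.

**Theorem 4** Let a regular universal controller satisfy $\dim\zeta<\lfloor(m+1)^2/4\rfloor$, and let $\Theta\subset R^m$ be any open ball.

(I) There is a test system with $\theta\in\Theta$ on which $e$ does not vanish identically on any interval $[k,k+1]$, $k\ge1$. In particular, finite-time synchronization fails.

(II) For any continuous estimate $\hat\theta=q(t,\zeta)$, there is a test system with $\theta\in\Theta$ on which $\hat\theta(k)\ne\theta$ for every $k\ge1$. It can be chosen with all derivatives of $F$ bounded.

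**Proof:** (I) We construct profiles $p_k$ and boxes $B_k$ for $(\theta,a_1,\dots,a_k)$ inductively. Start with any $p_1$ and $B_1=\Theta\times U_1$. Given $p_1,\dots,p_k$ and $B_k$, use regularity to shrink $B_k$ so that $S_1,\dots,S_k$ are $C^2$ on it.

Let $\Gamma(\xi,a)$ be the first component of $\kappa$ at $t=k$ and $x=y=0$, when $f=0$ and $F$ has first row $a^T$ and other rows zero. Suppose that

$$\Gamma(\xi(k),a)=a^T\theta\quad\text{on }B_k\times U_{k+1}.$$

Since $U_{k+1}$ spans $R^m$, $\theta$ would then be a function of $S_k$, contrary to Lemma 2. By continuity, there are $\nu>0$ and a box $B_{k+1}$, with closure in $B_k\times U_{k+1}$, on which

$$|\Gamma(\xi(k),a_{k+1})-a_{k+1}^T\theta|\ge\nu.\tag{17}$$

Take $\delta>0$ so small that $(k,k+\delta]$ contains no reset, and choose $p_{k+1}$ with $p_{k+1}(\delta)=1$. Suppose that $e\equiv0$ on $[k,k+1]$ for some data in $B_{k+1}$.

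On $[k,k+\delta]$ we then have $y=x=O(\delta)$ and $\|F\|\le2$. Local boundedness of $g$ gives $\xi(t)-\xi(k)=O(\delta)$. These bounds are uniform over $B_{k+1}$ and over profiles. By continuity of $\kappa$, as $\delta\to0$,

$$\dot y_1(k+\delta)=\Gamma(\xi(k),a_{k+1})+o(1),\qquad\dot x_1(k+\delta)=a_{k+1}^T\theta,$$

again uniformly. For sufficiently small $\delta$, (17) contradicts $\dot e(k+\delta)=0$. Fix such a $\delta$.

For each of the variables $\theta,a_1,a_2,\dots$, the successive balls have nested compact closures. Choosing a common point for each variable gives the required test system.

(II) Use one fixed profile for all $k$, so that every derivative of $F$ is bounded. By Lemma 2, the identity $q(k,S_k)=\theta$ cannot hold throughout a box on which $S_1,\dots,S_k$ are $C^2$. By continuity, it fails everywhere on some smaller box. Nest these boxes as in (I). ∎

**Corollary 1** Let $N_*$ be the least order of a regular universal controller that synchronizes every system satisfying H1 in finite time. Then

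$$\Big\lfloor\frac{(m+1)^2}4\Big\rfloor-n\ \le\ N_*\ \le\ \Big\lfloor\frac{m^2}4\Big\rfloor+2m+n+2.$$

The lower bound persists if only systems satisfying H2 with the constants (13) are considered. For that class, the order $m^2/4+O(m+n)$ is attained by a continuous controller without resets.

**Proof:** Apply Theorem 4 with $\dim\zeta\le N+n$, and Theorems 2 and 3. ∎

**Remark 2.** Some regularity is necessary. In Theorem 2, the subspace $L$ can be coded in one real number by interleaving digits, which lowers the order to $2m+n+2$. We have not proved the lower bound for continuous controllers that fail to be regular.

**Remark 3.** Theorem 4 does not cover a controller designed for one particular $F$. Part (I) also does not cover discontinuous sliding-mode control, and its test system may have unbounded $\dot F$. Indeed, a known bound on the derivative of $\Omega\theta$ permits low-order super-twisting synchronization [22]. Part (II) uses neither the continuity of $\kappa$ nor an unbounded $\dot F$.

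## IV. EXAMPLES

The following examples are worked analytically, and no simulations are reported.

**Example 1** As in [4], write the Duffing equation as

$$\dot x=\begin{pmatrix}x_2\\x_1-x_1^3\\0\end{pmatrix}+\begin{pmatrix}0&0&0\\-x_2&\cos x_3&0\\0&0&1\end{pmatrix}\begin{pmatrix}\theta_1\\\theta_2\\\omega\end{pmatrix}.$$

The positive function $V=x_2^2/2+x_1^4/4-x_1^2/2+1$ satisfies $\dot V\le c_0V$ for a constant $c_0$ depending on the parameters, so H1 holds. Theorem 2 with $h=T_0=1/4$ gives $e=u=0$ for $t\ge1$, for all parameters and initial states.

Suppose $\theta_2\omega\ne0$. A nonzero vector in $\mathcal N$ would make $x_2$ a constant multiple of $\cos x_3$, so that $x_1=A_0+A_1\sin x_3$. The third harmonic of $x_1^3$ forces $A_1=0$, and the equation then forces $\theta_2=0$. Hence $\mathcal N=\{0\}$, and all three parameters are identified exactly by $t=1$.

If instead $\theta_2=0$ and the oscillator rests at $(x_1,x_2)=(1,0)$, the first column of $\Omega$ vanishes. Interval excitation then fails, but Theorems 1 and 2 still apply.

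**Example 2** Let $n=3$ and $m=30$. Theorem 1 uses 589 states, Theorem 2 uses 290, and Theorem 3 uses 303. By Theorem 4, no regular universal controller can use fewer than 237. For $n=3$ and any $m\ge6$, no regular universal controller with the $m+1$ states used in [4] achieves finite-time synchronization on the whole class.

## V. CONCLUSION

Finite-time synchronization of system (1) needs no singular control, parameter bound, Lipschitz condition or excitation. It does need memory. Among regular universal controllers the least order is $m^2/4+O(m+n)$, compared with $m$ for exponential convergence under persistent excitation.

When resets and excitation are both excluded, our bounds leave the leading constant between $1/4$ and $1/2$ for fixed $n$. All results assume exact measurements, and the effect of noise has not been analyzed.
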